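# A short proof of the sample complexity of revenue maximization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cole and Roughgarden proved that $\mathrm{poly}(k,1/\varepsilon)$ samples are necessary and sufficient to learn a $(1-\varepsilon)$-optimal single-item auction for $k$ independent regular bidders. We give short proofs of both directions. The upper bound takes three lemmas and cites only Myerson's payment formula and Doob's inequality. It shows that $1024\,k/\varepsilon^3$ samples suffice. This is optimal up to the constant, removes the logarithmic factors from the best previous bound, and also holds for quasi-regular bidders.

## 1. The problem and the results

One item is sold to $k$ bidders with independent values $v_i\ge 0$, drawn from unknown distributions $F_i$. All auctions are truthful and individually rational, and they may be randomized. Write $\mathrm{Rev}_i(A)$ for bidder $i$'s expected payment in auction $A$. Let $\mathrm{Rev}(A)=\sum_i\mathrm{Rev}_i(A)$ and $\mathrm{OPT}=\sup_A\mathrm{Rev}(A)$. An *$m$-sample strategy* sees $m$ independent samples from each $F_i$ and chooses an auction, which is then run on fresh values.

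A distribution with a positive density on an interval has *virtual value* $\varphi(v)=v-(1-F(v))/F'(v)$. It is *$\alpha$-strongly regular* if $\varphi(v)-\alpha v$ is nondecreasing. The cases $\alpha=0$ and $\alpha=1$ are called *regular* and *MHR*.

### Previous results

Cole and Roughgarden [CR, Theorem 3.1] proved that $O(k^{10}\varepsilon^{-7}\ln^3(k/\varepsilon))$ samples give expected revenue $(1-\varepsilon)\mathrm{OPT}$ for regular bidders. Their proof compares empirical virtual values with true ones. Their lower bound [CR, Theorem 3.2], restated in Section 4, ranges from $\Omega(k/\varepsilon)$ at $\alpha=0$ to $\Omega(k/\sqrt{\varepsilon\ln k})$ at $\alpha=1$.

Two simpler routes to the upper bound have been found since.

* **Discretization and uniform convergence.** Devanur, Huang and Psomas [DHP] obtained $\tilde O(k/\varepsilon^4)$ this way; see [MR, GN] for bounded or MHR values. Guo, Huang, Tang and Zhang [GHTZ] gave a short Hellinger-distance proof of uniform convergence on finite supports. Regular distributions must first be truncated and discretized.
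* **Revenue monotonicity.** Guo, Huang and Zhang [GHZ] obtained $O(k\varepsilon^{-3}\ln\frac k\varepsilon\ln\frac{k}{\varepsilon\delta})$ with failure probability $\delta$. They use the strong revenue monotonicity theorem of [DHP], two shaded distributions, and either a Kullback–Leibler estimate or a comparison of virtual values. Chen, Huang, Majdi and Yan [CHMY] refined this approach, leaving one logarithmic factor for bounded values and additive error.

The best lower bounds are $\Omega(k/\varepsilon^3)$ for regular bidders and $\tilde\Omega(k/\varepsilon^2)$ for MHR bidders [GHZ]. For a single bidder, Jin, Tang, Wang and Zhang [JTWZ] recently obtained the tight bound $O(\varepsilon^{-3}\ln(1/\delta))$. Feng and Jin [FJ] conjectured that the multi-bidder bound for the empirical Myerson auction extends to the larger class of *quasi-regular* distributions, defined by (1) below.

### What is new

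**Theorem 1.** *Let $0<\varepsilon<1$, and let the bidders be regular, or just quasi-regular. If $m\ge 1024\,k/\varepsilon^3$, the auction of Section 2.2 has expected revenue at least $(1-\varepsilon)\mathrm{OPT}$.*

**Theorem 2.** *Let $m\ge k\ge2$, $\alpha\in[0,1]$ and $L=\min\{\ln(2m),\,1/(1-\alpha)\}$, where $1/0=\infty$. For every $m$-sample strategy there are $\alpha$-strongly regular distributions on which its expected revenue is less than $\bigl(1-\frac{k}{600\,mL}\bigr)\mathrm{OPT}$.*

These imply both theorems of [CR], including the explicit constants in the lower bound. To my knowledge, Theorem 1 is the first bound for general $k$ that matches $\Omega(k/\varepsilon^3)$ up to a constant. It also gives the sample bound conjectured in [FJ], for the variant of the empirical Myerson auction used here. Theorem 2 is weaker in $\varepsilon$ than the lower bounds of [GHZ]; its merit is its short proof.

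The main contribution is the proof of Theorem 1. Ironing on the samples produces inequalities between empirical means of *nonnegative increasing functions of one bid*. Such inequalities survive, up to a factor close to 1, when tail probabilities change by factors close to 1. So the empirical virtual values can serve as virtual values for the true distribution, whether or not they are close to the true ones. The proof needs no true virtual values, discretization, uniform convergence over auctions, revenue monotonicity, information theory, or union bound.

## 2. The upper bound

We drop the index $i$ when discussing one bidder.

### 2.1 Quantiles

Let $S(p)=\Pr[v\ge p]$, and let $V(q)=\max\{p:S(p)\ge q\}$ for $0<q\le 1$. Then $V(u)\ge p$ if and only if $u\le S(p)$. So we may generate each value and each sample as $V(u)$, where its *quantile* $u$ is uniform on $(0,1]$.

The *revenue curve* is $R(q)=qV(q)$, with $R(0)=0$. For a regular distribution $R$ is concave, since $R'(q)=\varphi(V(q))$. As $R(1)\ge0$, it follows that
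$$R\bigl(\theta+(1-\theta)q\bigr)\ \ge\ (1-\theta)R(q)\qquad\text{for all }\theta,q\in[0,1].\tag{1}$$
Condition (1) says that $R(q)/(1-q)$ is nondecreasing, which is quasi-regularity [FJ]. It is our only assumption, and atoms are allowed.

We use Myerson's payment formula [M] in its standard quantile form: to each bidder, an auction looks like a random posted price.

> **Payment formula.** For every auction $A$ and bidder $i$ there is a random variable $Q_i\in[0,1]$ such that, for almost every $u$, bidder $i$ wins with probability $\Pr[u\le Q_i]$ when her quantile is $u$. Moreover, $\mathrm{Rev}_i(A)\le \mathbb E\,R_i(Q_i)$.

### 2.2 The auction

We use Myerson's auction for the empirical distributions, with a guard against rarely accepted prices as in [DRY, CR]. Put $\theta=\varepsilon/(2k)$.

For one bidder, let $\hat{\mathbb E}$ denote the average over her samples. Let $\mathbf 1_p$ be the indicator function of $[p,\infty)$, and let $\hat S(p)=\hat{\mathbb E}\,\mathbf 1_p$. Call a price $p\ge0$ *admissible* if $\hat S(p)\ge 3\theta/4$.

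Let $C$ be the least concave nondecreasing function on $[0,\infty)$ that lies on or above the origin and all points $(\hat S(p),\,p\hat S(p))$ with $p$ admissible. Only prices equal to a sample matter here. Hence $C$ is piecewise linear and eventually constant, $C(0)=0$, and each corner of $C$ is one of these points.

Let $p_1,\dots,p_r$ be the *corner prices*, and let $w_j>0$ be the drop in slope at the corner belonging to $p_j$. Then $C(q)=\sum_j w_j\min\{q,\hat S(p_j)\}$. Define the bidder's *score function*
$$\psi=\sum_j w_j\mathbf 1_{p_j}.$$
This is the positive part of her empirical ironed virtual value. Comparing the two sums gives $\hat{\mathbb E}[\psi\mathbf 1_p]=C(\hat S(p))$. Therefore
$$\hat{\mathbb E}[\psi\mathbf 1_p]\ \ge\ \hat{\mathbb E}[p\mathbf 1_p]\quad\text{for admissible }p,\text{ with equality at corner prices.}\tag{2}$$

**The auction $M$.** The bidder with the highest positive score $\psi_i(v_i)$ wins, with ties broken by index. She pays her least winning bid. If all scores are zero, nobody wins.

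Scores are nondecreasing, so $M$ is truthful. Constructing it takes one sort and one convex hull per bidder.

### 2.3 The analysis

For one bidder, let $G(u)$ be the fraction of her sample quantiles that are at most $u$. Thus $\hat S(p)=G(S(p))$. Define
$$\Delta=\sup_{\theta/2\le u\le1}\Bigl|\frac{G(u)}u-1\Bigr|,\qquad 
\lambda=\begin{cases}1-2\Delta&\text{if }\Delta\le1/4,\\0&\text{otherwise.}\end{cases}$$
A *staircase* is a finite nonnegative combination of functions $\mathbf 1_p$ with $p$ admissible. We write $\mathbb E_{\rm s}$ for expectation over the samples, and $\mathbb E$ for expectation with the samples fixed.

**Lemma 1 (sampling).**

(a) *$\mathbb E_{\rm s}\lambda^2\ge1-\sqrt{128/(m\theta)}$.*

(b) *If $f,g$ are staircases and $\hat{\mathbb E}f\ge\hat{\mathbb E}g$, then $\mathbb Ef\ge\lambda\,\mathbb Eg$.*

(c) *If $\lambda>0$, every price with $S(p)\ge\theta$ is admissible.*

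*Proof.* (a) A uniform variable conditioned to be at most $u$ is uniform on $(0,u]$. Hence $G(u)/u-1$ is a mean-zero martingale as $u$ decreases from $1$ to $\theta/2$. (This classical martingale is also the tool of [JTWZ].) Doob's $L^2$ inequality bounds the expected squared supremum by four times the final second moment, so
$$\mathbb E_{\rm s}\Delta^2\le4\,\mathrm{Var}\Bigl(\frac{G(\theta/2)}{\theta/2}\Bigr)\le\frac 8{m\theta}.$$
Now use $\lambda^2\ge1-4\Delta$ and $\mathbb E_{\rm s}\Delta\le(\mathbb E_{\rm s}\Delta^2)^{1/2}$.

(b) We may assume $\Delta\le1/4$. Then $G(\theta/2)\le5\theta/8<3\theta/4$, so every admissible $p$ has $S(p)>\theta/2$. Hence $|\hat S(p)-S(p)|\le\Delta S(p)$. By linearity,
$$(1+\Delta)\mathbb Ef\ge\hat{\mathbb E}f\ge\hat{\mathbb E}g\ge(1-\Delta)\mathbb Eg,$$
and $(1-\Delta)/(1+\Delta)\ge\lambda$.

(c) $\hat S(p)\ge G(\theta)\ge3\theta/4$. ∎

Now fix the samples. We compare both $M$ and an arbitrary auction with the single quantity
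$$W=\mathbb E\max_i\lambda_i\psi_i(v_i).$$

**Lemma 2.** $\mathrm{Rev}(M)\ge W$.

*Proof.* Fix a bidder $i$ and the other bids. Let $t$ be the highest of the other scores, with $t=0$ if $k=1$. If $i$ can win at all, her winning bids form an interval $[p,\infty)$, where $p$ is a corner price and $\psi_i(p)\ge t$.

Thus $(\psi_i-t)\mathbf 1_p$ is a staircase. By (2), it has the same empirical mean as $(p-t)\mathbf 1_p$. In particular $p\ge t$, so the latter is also a staircase. Lemma 1(b) gives $\mathbb E[(p-t)\mathbf 1_p]\ge\lambda_i\mathbb E[(\psi_i-t)\mathbf 1_p]$. So bidder $i$'s expected payment satisfies
$$\mathbb E[p\mathbf 1_p]\ \ge\ \mathbb E\bigl[\bigl(t+\lambda_i(\psi_i-t)\bigr)\mathbf 1_p\bigr].$$
Whenever $i$ wins,
$$t+\lambda_i(\psi_i(v_i)-t)\ \ge\ \max\{t,\lambda_i\psi_i(v_i)\}\ \ge\ \max_j\lambda_j\psi_j(v_j).$$
When nobody wins, the last maximum is zero. Average over the other bids and sum over $i$. ∎

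**Lemma 3.** *For every auction $A$, $\;W\ge(1-\theta)^k\sum_i\lambda_i^2\,\mathrm{Rev}_i(A)$.*

*Proof.* We first show that each bidder satisfies
$$\int_0^q\lambda\psi(V(u))\,du\ \ge\ \lambda^2R(q)\qquad\text{for }\theta\le q\le 1.\tag{3}$$
We may assume $\lambda>0$. The price $p=V(q)$ has $S(p)\ge q\ge\theta$, so it is admissible by Lemma 1(c). By (2) and Lemma 1(b), $\mathbb E[\psi\mathbf 1_p]\ge\lambda pS(p)$. That is, $\psi(V(u))$ has average at least $\lambda p$ on $(0,S(p)]$. It is nonincreasing in $u$, so the same holds on $(0,q]$. This proves (3).

Call bidder $j$ *top* if her quantile $u_j$ is at most $\theta$. Consider the following allocation rule.

* If nobody is top, allocate as $A$ does at the quantiles $u_j'=(u_j-\theta)/(1-\theta)$.
* If exactly one bidder is top, give her the item.
* Otherwise keep the item.

With probability $(1-\theta)^{k-1}$, no bidder other than $i$ is top. Given this event, the other $u'_j$ are independent and uniform. So bidder $i$ with quantile $u$ then receives the item with probability $\Pr[u\le\theta+(1-\theta)Q_i]$, where $Q_i$ comes from the payment formula for $A$.

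Since $W$ is at least the expected value of the recipient's $\lambda_i\psi_i(v_i)$,
$$\begin{aligned}
W&\ge(1-\theta)^{k-1}\sum_i\mathbb E\int_0^{\theta+(1-\theta)Q_i}\lambda_i\psi_i(V_i(u))\,du\\
&\ge(1-\theta)^{k-1}\sum_i\lambda_i^2\,\mathbb E\,R_i\bigl(\theta+(1-\theta)Q_i\bigr)&&\text{by (3)}\\
&\ge(1-\theta)^{k}\sum_i\lambda_i^2\,\mathbb E\,R_i(Q_i)&&\text{by (1).}
\end{aligned}$$
Finally, $\mathbb E\,R_i(Q_i)\ge\mathrm{Rev}_i(A)$. ∎

**Proof of Theorem 1.** We have $(1-\theta)^k\ge1-\varepsilon/2$. So by Lemmas 2 and 3, for every auction $A$ and every outcome of the samples,
$$\mathrm{Rev}(M)\ \ge\ (1-\varepsilon/2)\sum_i\lambda_i^2\,\mathrm{Rev}_i(A).\tag{4}$$
Since $m\theta\ge512/\varepsilon^2$, Lemma 1(a) gives $\mathbb E_{\rm s}\lambda_i^2\ge1-\varepsilon/2$. Fix $A$, take expectations in (4), and then take the supremum over $A$. ∎

### 2.4 A high-probability version

The following is not needed for the theorems of [CR], but it allows a direct comparison with [GHZ].

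**Corollary.** *Let $0<\delta<1$. If $m\ge1536\,k\varepsilon^{-3}\ln(3/\delta)$, then $\mathrm{Rev}(M)\ge(1-\varepsilon)\mathrm{OPT}$ with probability at least $1-\delta$.*

*Proof.* By (1) each $R_i$ is bounded, so OPT is finite. We may assume it is positive. Fix $A$ with nonnegative payments and $(1-\varepsilon/2)^2\,\mathrm{Rev}(A)\ge(1-\varepsilon)\mathrm{OPT}$. Let $D_i=\min\{\Delta_i,1/4\}$, and let $D$ be the average of the $D_i$ with weights $\mathrm{Rev}_i(A)/\mathrm{Rev}(A)$. Since $\lambda_i^2\ge1-4D_i$, by (4) it suffices that $D\le\varepsilon/8$.

Doob's maximal inequality, applied to the submartingales $e^{\pm sG(u)/u}$, extends the Chernoff bound at $u=\theta/2$ to the supremum:
$$\Pr[\Delta_i> x]\le2e^{-m\theta x^2/6}\qquad(0\le x\le1).$$
Put $h(x)=e^{m\theta x^2/12}$. Then $\Pr[h(D_i)>y]\le2/y^2$ for $y\ge1$, so $\mathbb E_{\rm s}h(D_i)\le3$. By convexity, $\mathbb E_{\rm s}h(D)\le3$. Markov's inequality gives $\Pr[D>\varepsilon/8]\le3/h(\varepsilon/8)\le\delta$. ∎

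## 3. The lower bound

As in [CR], we hide information in a tail that the samples often miss. As in [GHZ], one bidder serves as a default winner and each other bidder has one of two types. We use Myerson's theorem [M] in the following form.

> For regular distributions with densities and finite means, an auction with allocation probabilities $x_i$ has revenue at most $\mathbb E\sum_ix_i\varphi_i(v_i)$, and $\mathrm{OPT}=\mathbb E\max\{0,\varphi_1(v_1),\dots,\varphi_k(v_k)\}$.

**Proof of Theorem 2.**

*The distributions.* Start from the base distribution with $S(v)=(1+(1-\alpha)v)^{-1/(1-\alpha)}$, or $S(v)=e^{-v}$ if $\alpha=1$. Its virtual value is $\alpha v-1$. Define $z$ by $S(z)=1/(2m)$, and put
$$\sigma=1+(1-\alpha)z=(2m)^{1-\alpha},\qquad t=z-\sigma/2.$$
Then $z/\sigma=\int_{1/(2m)}^1u^{-\alpha}\,du\in[1/2,L]$. In particular $t\ge0$.

Each bidder $i<k$ independently gets a uniformly random type $b\in\{1,2\}$. Below $z$, her distribution agrees with the base distribution; call these values *low*. With the remaining probability $1/(2m)$ her value is *high* and equals $z+\sigma s$, where $s$ is exponential with rate $b$. Her virtual value is
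$$\varphi=\begin{cases}
\alpha v-1\le z-\sigma<t&\text{if }v\text{ is low},\\
v-\sigma=t+\sigma(s-\tfrac12)&\text{if }v\text{ is high and }b=1,\\
v-\sigma/2=t+\sigma s&\text{if }v\text{ is high and }b=2.
\end{cases}$$
It has slope $\alpha$ below $z$, slope $1$ above $z$, and no downward jump. So both types are $\alpha$-strongly regular.

Bidder $k$ is uniform on $[t,t+\eta]$ for a small $\eta>0$. This distribution is MHR, and its virtual value is within $\eta$ of $t$.

*Regret.* Let $B=\max\{t,\varphi_1,\dots,\varphi_{k-1}\}$, and define the *regret* of an outcome as
$$B-x_kt-\sum_{i<k}x_i\varphi_i\ \ge\ 0 .$$
By Myerson's theorem, for every choice of types, the strategy falls short of OPT by at least its expected regret minus $2\eta$. Also, since $\mathbb E s\le 1$ and $m\ge k$,
$$\mathrm{OPT}\le\mathbb EB+\eta\le t+\frac{(k-1)\sigma}{2m}+\eta\le z+\eta .$$

*Indistinguishability.* For $i<k$, let $E_i$ be the event that bidder $i$'s bid is high, while her $m$ samples and the bids of the other $k-2$ typed bidders are all low. These events are disjoint. Whatever the types,
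$$\Pr[E_i]=\frac1{2m}\Bigl(1-\frac1{2m}\Bigr)^{m+k-2}\ge\frac1{2em}.$$
Condition on $E_i$ and on $v_i=z+\sigma s$. Everything the seller sees then has the same law under both types of bidder $i$. So she wins with a probability $x(s)$ that does not depend on her type.

For $s\le\frac12$, the conditional expected regret is at least $\sigma(\frac12-s)x(s)$ under type 1, and at least $\sigma s(1-x(s))$ under type 2. Both densities of $s$ are at least $e^{-1/2}$ on $[0,\frac12]$. Hence the expected regret given $E_i$ is at least
$$\frac{\sigma}{2\sqrt e}\int_0^{1/2}\min\{s,\tfrac12-s\}\,ds=\frac\sigma{32\sqrt e}.$$
Summing over $i<k$, the expected regret is at least
$$\frac{(k-1)\sigma}{64\,e^{3/2}m}\ \ge\ \frac{kz}{574\,mL}.$$
Some fixed choice of types has at least this much expected regret. For small enough $\eta$, the shortfall on that choice exceeds $\frac{k}{600\,mL}\mathrm{OPT}$. ∎

## 4. Recovering the lower bound of Cole and Roughgarden

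Put $K=96e^3$, $d=k/m$, $\beta=1-\alpha2^{1-\alpha}$ and, for $\alpha<1$, $q=\alpha^{1/(1-\alpha)}$. Theorem 3.2 of [CR] says the following. For $k\ge2$ and sufficiently small $\varepsilon$, every $m$-sample strategy earns less than $(1-\varepsilon)\mathrm{OPT}$ on some $\alpha$-strongly regular instance in each case below. We have solved their conditions on $m$ for $\varepsilon$.

| Case | Range | Condition |
|---|---|---|
| i | $\alpha=1$ | $\varepsilon\le(1-\ln2)\,d^2/(K\min\{1,k/e\}\ln\max\{e,k\})$ |
| ii | $0<\alpha<1$, $q\ge1/k$ | $\varepsilon\le\beta d^{1+\alpha}/K$ |
| iii | $0<\alpha<1$, $1/(2m)<q<1/k$ | $\varepsilon\le\beta d\,(mq)^{-\alpha}/K$ |
| iv, v | $0\le\alpha<1$, $q\le1/(2m)$ | $\varepsilon\le2^\alpha\beta d/K$ |

Suppose first that $m\ge k$, the range treated by the proof in [CR]. We check that each case implies $\varepsilon\le d/(KL)$. Since $K>600$, Theorem 2 then applies, with no smallness assumption on $\varepsilon$.

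* Cases ii–v each give $\varepsilon\le2^\alpha\beta d/K$, and $2^\alpha\beta=2^\alpha-2\alpha\le1-\alpha\le1/L$.
* In case i, $\min\{1,k/e\}\ln\max\{e,k\}\ge\ln k$. Also $dL=d\ln(2m)\le\ln(2k)\le2\ln k$, because $\ln(2x)/x$ decreases for $x\ge2$. So $\varepsilon\le2(1-\ln2)\,d/(KL)\le d/(KL)$.

If $m<k$, view the strategy as a $k$-sample strategy that ignores some samples. Theorem 2 then gives the conclusion for every $\alpha$ and every $\varepsilon\le1/(600\ln(2k))$. This proves [CR, Theorem 3.2] in full. ∎

## References

* [CHMY] Z. Chen, Z. Huang, D. Majdi, Z. Yan. Strong revenue (non-)monotonicity of single-parameter auctions. arXiv:2205.08062.
* [CR] R. Cole, T. Roughgarden. The sample complexity of revenue maximization. STOC 2014; arXiv:1502.00963.
* [DHP] N. Devanur, Z. Huang, A. Psomas. The sample complexity of auctions with side information. STOC 2016; arXiv:1511.02296.
* [DRY] P. Dhangwatnotai, T. Roughgarden, Q. Yan. Revenue maximization with a single sample. *Games and Economic Behavior* 91, 2015.
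* [FJ] Y. Feng, Y. Jin. Beyond regularity: simple versus optimal mechanisms, revisited. arXiv:2411.03583. (They trace quasi-regularity to the "inscribed triangle property" of Hartline and Roughgarden.)
* [GHTZ] C. Guo, Z. Huang, Z. G. Tang, X. Zhang. Generalizing complex hypotheses on product distributions: auctions, prophet inequalities, and Pandora's problem. COLT 2021; arXiv:1911.11936.
* [GHZ] C. Guo, Z. Huang, X. Zhang. Settling the sample complexity of single-parameter revenue maximization. STOC 2019; arXiv:1904.04962.
* [GN] Y. Gonczarowski, N. Nisan. Efficient empirical revenue maximization in single-parameter auction environments. STOC 2017; arXiv:1610.09976.
* [JTWZ] Y. Jin, W. Tang, Y. Wang, M. Zhang. Query-sample tradeoffs for revenue maximization. arXiv:2611.31982.
* [M] R. Myerson. Optimal auction design. *Mathematics of Operations Research* 6(1), 1981.
* [MR] J. Morgenstern, T. Roughgarden. The pseudo-dimension of near-optimal auctions. NIPS 2015; arXiv:1506.03684.
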